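# DLA on expander cylinders has density of order 1/log n: a disproof of the Benjamini–Yadin conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini and Yadin conjectured that diffusion limited aggregation on a cylinder $G\times\mathbb N$, over any family of regular graphs of fixed degree, needs at most $|G|^\gamma$ particles per layer for some $\gamma<1$. We disprove this. Over an expander with $n$ vertices, the number of particles per layer is of exact order $n/\log n$. The previous bounds were $n^{c}$ from below and $4n/\log\log n$ from above. We also extend the class of base graphs for which the cluster is known to grow arms. The proofs develop the layer-occupancy method of Cooper and Frieze.

## 1. Introduction

Throughout, $G$ is a connected $d$-regular graph on $n\ge3$ vertices. Its spectral gap $\lambda$ is the smallest nonzero eigenvalue of the Laplacian $dI-\mathrm{Adj}(G)$. It satisfies the standard bounds $n^{-2}\le\lambda\le 2d$. The cylinder $G\times\mathbb Z$ has degree $D=d+2$. A site $x=(v,j)$ has *height* $z(x)=j$, and the sites of height $j$ form *layer* $j$. Positive constants $c,C$ depend only on $d$ unless stated otherwise.

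Cylinder DLA is the following version, due to Benjamini and Yadin [3], of the Witten–Sander model [11]. Start with $A_0=\{z\le0\}$. Given the cluster $A_t$, let $M$ be its maximal height. Start a simple random walk at a uniform site of layer $M+1$; this is equivalent to starting at infinity. The first site of the outer vertex boundary $\partial A_t$ that it visits is added to form $A_{t+1}$.

Let $T_m$ be the first time the cluster meets layer $m$. Trivially $T_m\le mn$. The density of the final cluster is almost surely

$$\rho(G)=\lim_{m\to\infty}\frac{\mathbb E T_m}{mn}$$

(see [3] or Section 2). A family of graphs *grows arms* if $\rho(G)\to0$. The analogous statement for DLA on Euclidean lattices is a long-standing open problem; see [6] for its current status.

### Previous results

Let $\mathfrak m(G)$ be the first time from which all transition probabilities of the lazy walk on $G$, with holding probability $1/(d+1)$, are at least $1/(2n)$. Benjamini and Yadin [3, Theorem 2.1] proved that, for large $n$,

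$$\mathfrak m(G)\le\frac{\log^2n}{(\log\log n)^5}\quad\Longrightarrow\quad \mathbb ET_m<\frac{4mn}{\log\log n}.\tag{1}$$

For a wider class of graphs they proved a lower bound of $n^{c}$ particles per layer, with a universal $c\in(0,1)$ [3, Theorem 5.1]. To our knowledge neither bound has been improved. They expected the truth to be closer to the lower bound.

**Conjecture** ([3, Conjecture 2.2]; also [10, Conjecture 3.14]). *For every family of $d$-regular graphs whose sizes tend to infinity, there is $\gamma<1$ such that every sufficiently large graph in the family satisfies $\mathbb ET_m\le mn^\gamma$ for all $m$.*

### New results

**Theorem 1.** *Fix $d\ge3$ and $\lambda_0>0$. There are $c,C>0$, depending only on $d$ and $\lambda_0$, such that if $\lambda\ge\lambda_0$ and $m\ge\log n$, then*

$$c\,\frac{mn}{\log n}\le\mathbb ET_m\le C\,\frac{mn}{\log n}.$$

*In particular, $c/\log n\le\rho(G)\le C/\log n$.*

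So the conjecture fails for every expander family, even in the limit $m\to\infty$. Theorem 1 follows at once from the next two theorems, which hold for all base graphs.

**Theorem 2.** *For every $G$ and every $m\ge\log n$,*

$$\mathbb ET_m\ge c\,\frac{\lambda\,mn}{\log n}.$$

Let $p_s$ be the kernel of the continuous-time walk on $G$ that crosses each edge at rate 1. For $s_0\ge1$ and $2\le N\le n$, say that $G$ is *$(s_0,N)$-spreading* if

$$\sum_w\min\{p_{s_0}(v,w),1/N\}\ge\tfrac14\qquad\text{for every }v.$$

**Theorem 3.** *For every $m\ge1$:*

*(a) $\mathbb ET_m\le C\,mn/(\lambda^2\log n)$.*

*(b) If $G$ is $(s_0,N)$-spreading, then $\mathbb ET_m\le C\,mn\sqrt{s_0}/\log N$.*

Part (b) gives $\mathbb ET_m\le Cmn\sqrt{\mathfrak m(G)}/\log n$, which improves both the hypothesis and the conclusion of (1). It also shows that every family with $d\ge3$ and girth tending to infinity grows arms, whatever its mixing time. See Section 6.

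Finally, we describe the start-up phase.

**Proposition 4.** *For every $G$ and $m\ge1$, we have $\mathbb ET_m\ge n^{1-1/m}/(6D^2)$. If $m\le\log n$, then also $\mathbb ET_m\le2m\,n^{1-1/m}$.*

Thus the words "for all $m$" in the conjecture fail for every family, for a reason unrelated to long-run growth. The substance of the conjecture concerns $m\to\infty$, and this is what Theorem 1 refutes. We do not decide whether cycles or tori grow arms.

### Method

Cooper and Frieze [5] study DLA with downward-directed walks through the occupancies $a_j$ of the layers. For layers of size $n$, layer $j+1$ gains particles at rate about $a_j/n$, so $a_j(t)\approx n(t/n)^j/j!$. They bound the height by counting time-ordered chains of particles, and they identify the layer whose occupancy controls further growth.

On the cylinder a walk visits each layer many times. The rate is therefore multiplied by an electrostatic potential that depends on the whole cluster. Lemmas 6, 7 and 8 below are inequalities that replace the Cooper–Frieze recursion. For Theorem 2 we compare two generating functions of the cluster. For Theorem 3 we follow the layer that is furthest ahead of a fixed occupancy profile.

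Several other ideas are borrowed. Chain counting in DLA goes back to Kesten [8]. The exponential weight in Lemma 7 is the device of Combes and Thomas [4] and Agmon [1]. The link between screening and a speed limit is in the spirit of the heuristic of Ball and Witten [2]. Comparing occupancies with target values appears in [3] and in Frieze and Pegden [7].

## 2. Preliminaries

For a cluster $A$, let $\bar A=A\cup\partial A$, and let $a_j$ be the number of sites of $A$ in layer $j$.

Let $W$ be the continuous-time walk on the cylinder with generator $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. It has the same hitting distributions as simple random walk. Its $G$-coordinate has kernel $p_s$ and is independent of its height.

By the spectral theorem, for every probability vector $\nu$ on $G$ and every $O\subset G$,

$$\nu p_s(O)\le |O|/n+e^{-\lambda s}\|\nu\|_2\,|O|^{1/2}.\tag{2}$$

By Kolmogorov's inequality,

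$$\mathbb P(\text{the height moves by } r \text{ within time } s)\le 2s/r^2.\tag{3}$$

A walk started uniformly in a layer enters each lower layer at a uniform site. Every site directly above an occupied site lies in $\bar A$. Hence, as observed in [3],

$$\mathbb P(\text{the next particle sticks above layer } j\mid A)\ge a_j/n.\tag{4}$$

**The density.** From any cluster, the next $n$ particles fill layer $M+1$ with probability at least $(nD)^{-n}$. To see this, fill the layer in a connected order, with each particle after the first stepping straight down onto its target. Whenever the top layer is full, the process regenerates. By the strong law for the regeneration cycles, $T_m/(mn)$ and the final density in layers $1,\dots,m$ converge almost surely to the same constant. Bounded convergence identifies it with $\rho(G)$.

**The potential.** Let $B$ be a set of bounded height that contains all sufficiently low layers, and let $\tau_B$ be its hitting time. Define

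$$u_B(x)=z(x)-\mathbb E_x\,z(W_{\tau_B}),\qquad \omega_B=\Delta u_B .$$

The function $u_B$ vanishes on $B$, is harmonic off $B$, and is positive on high layers. By the minimum principle $u_B\ge0$. So $\omega_B$ is nonnegative and supported on $B$.

Suppose a function is bounded and harmonic above some layer, and expand it in Laplacian eigenvectors of $G$. The coefficient $c_j$ in layer $j$ of an eigenvector with eigenvalue $\mu$ satisfies $c_{j+1}+c_{j-1}=(2+\mu)c_j$. Boundedness forces

$$c_j=\text{const}\cdot e^{-\kappa_\mu j},\qquad\text{where }\kappa_\mu\ge0\text{ and }2\cosh\kappa_\mu=2+\mu .\tag{5}$$

In particular, the function converges exponentially fast to a constant.

**Lemma 5.** *A walk started uniformly in a layer at or above the top of $B$ first hits $B$ at $x$ with probability $\omega_B(x)/n$.*

*Proof.* For $x\in B$ let $f(y)=\mathbb P_y(W_{\tau_B}=x)$. The average of $f$ is the same on all layers at or above the top of $B$; call it $\phi$. Green's identity on $\{z\le H\}$, for large $H$, gives

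$$\omega_B(x)=\sum_{z(y)\le H}(f\Delta u_B-u_B\Delta f)(y)=\sum_{v}\big[f(v,H)u_B(v,H+1)-u_B(v,H)f(v,H+1)\big].$$

By (5), $f$ converges to $\phi$ and $u_B-z$ converges to a constant, both exponentially fast. So the right side tends to $n\phi$. ∎

For a cluster $A$ write $u=u_{\bar A}$ and $\omega=\omega_{\bar A}$. The next particle sticks at $x$ with probability $\omega(x)/n$. Let $\bar u(j)$ be the average of $u$ over layer $j$, and put

$$g=\bar u(M+1).$$

By the definition of $u$, this is the expected depth below layer $M+1$ at which the next particle sticks.

Averaging $\Delta u\ge0$ over a layer shows that $\bar u$ is convex. It vanishes on low layers and has slope 1 from $M+1$ on. Therefore

$$g-(M+1-j)\le\bar u(j)\le g\qquad(j\le M+1).\tag{6}$$

**Lemma 6.** *Let $r_0=\lceil2\sqrt{\lambda^{-1}\log n}\,\rceil$. Then $\max_x\omega(x)\le D(4g+2r_0)$.*

*Proof.* Let $U$ be the maximum of $u$ on $\{z\le M+1+r_0\}$. By the maximum principle it is attained at some $y$ of height $M+1+r_0$. Let $\sigma$ be the hitting time of layer $M+1$. The strong Markov property gives $U=r_0+\mathbb E_y u(W_\sigma)$.

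By (3), the event $\sigma\le\lambda^{-1}\log n$ has probability at most $1/2$. For $s>\lambda^{-1}\log n$, (2) gives $p_s\le2/n$. Conditioning on the height process, we obtain $U\le r_0+U/2+2g$. Finally, $\omega\le DU$. ∎

## 3. The start-up phase: proof of Proposition 4

When a particle sticks, choose one of its occupied neighbours as its *parent*.

**Lower bound.** Since $\bar A$ contains layer 1, we have $u\le\max(z-1,0)$. Hence $\omega(x)\le Dz(x)$ whenever $z(x)\ge1$.

Suppose $T_m\le t$, and trace parents back from the first particle in layer $m$. This gives a path $x_1,\dots,x_k$ from layer 1 to layer $m$, within layers $1,\dots,m$, whose sites were added in order by time $t$. The path visits every height from 1 to $m$, so $k\ge m$ and

$$\prod_i z(x_i)\le m!\,m^{k-m}\le k!.$$

There are at most $nD^k$ such paths and at most $t^k/k!$ choices of the times. Each choice has probability at most $(D/n)^kk!$. Thus

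$$\mathbb P(T_m\le t)\le n\sum_{k\ge m}(D^2t/n)^k.$$

At $t=n^{1-1/m}/(3D^2)$ this is at most $\sum_{k\ge1}3^{-k}=1/2$. The lower bound follows.

**Upper bound.** Let $h_j=n^{1-j/m}$, and consider the largest $j\le m$ with $a_j\ge h_j$. It starts at 0. While it has a given value $j<m$, each particle sticks above layer $j$ with probability at least $h_j/n$, by (4).

Since $h_m=1$ and $n^{-1/m}\le e^{-1}$, at most $\sum_{j<i\le m}h_i\le2h_{j+1}$ such particles are needed to increase $j$. So each of the at most $m$ stages has expected length at most $2n^{1-1/m}$. ∎

## 4. The speed limit: proof of Theorem 2

The idea is that a cluster which particles can penetrate deeply must thicken exponentially fast. The following deterministic inequality expresses this.

**Lemma 7.** *For every cluster and every $0<\theta\le\min(1,\sqrt\lambda)$,*

$$\sum_x\omega(x)\,\bar u(z(x))\,e^{\theta z(x)}\ \ge\ \frac\lambda2\sum_j a_j\,\bar u(j)^2e^{\theta j}.$$

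*Proof.* Let $f(v,j)=u(v,j)-\bar u(j)$, and write $f_j=f(\cdot,j)$. Each $f_j$ is orthogonal to constants. On each layer, $\Delta f$ differs from $\omega$ by a constant. Also $f=-\bar u$ on $\bar A$, which contains the support of $\omega$. Hence

$$\bar u(j)\sum_v\omega(v,j)=\langle f_j,-(\Delta f)_j\rangle\ge(\lambda+2)\|f_j\|_2^2-\langle f_j,f_{j+1}\rangle-\langle f_j,f_{j-1}\rangle .$$

Put $\varphi_j=e^{\theta j/2}f_j$. We have $2\cosh(\theta/2)-2\le\theta^2/2\le\lambda/2$. So $\theta/2<\kappa_\lambda$, and $\sum_j\|\varphi_j\|_2^2<\infty$ by (5).

Multiply the last display by $e^{\theta j}$ and sum over $j$. The left side of the lemma is then at least

$$(\lambda+2)\sum_j\|\varphi_j\|_2^2-2\cosh(\theta/2)\sum_j\langle\varphi_j,\varphi_{j+1}\rangle\ \ge\ \frac\lambda2\sum_j\|\varphi_j\|_2^2,$$

by Cauchy–Schwarz. Finally, $\|f_j\|_2^2\ge a_j\bar u(j)^2$, because $f=-\bar u$ on $A$. ∎

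Fix

$$\theta=\frac{\lambda}{1536D^2},\qquad \ell=\frac1\theta\log\frac{4n}\theta .$$

Then $\theta\le\min(\frac12,\sqrt\lambda)$, $\,1\le\ell\le C\lambda^{-1}\log n$, and $r_0\le3\ell$. Let $g_t$ be the value of $g$ for $A_t$, let $\mathcal F_t$ be the history up to time $t$, and put

$$I=\frac1n\,\mathbb E\sum_{t<T_m}g_t,\qquad J=\frac1n\,\mathbb ET_m .$$

**Step 1: the generating function of heights.** Let $Z=\sum_{j\ge0}a_je^{\theta j}$. Since $1-e^{-\theta}\ge\theta/2$,

$$e^{\theta M}\le Z\le(2n/\theta)e^{\theta M}.\tag{7}$$

In the same way, the layers $j\le M-\ell$ contribute at most $(2n/\theta)e^{\theta(M-\ell)}\le Z/2$ to $Z$.

Suppose $g\ge4\ell$. By (6), $\bar u(j)\ge g/2$ for $M-\ell<j\le M$, and $\bar u\le g$ on the support of $\omega$. Lemma 7 gives

$$g\sum_x\omega(x)e^{\theta z(x)}\ge\frac\lambda2\cdot\frac{g^2}4\cdot\frac Z2 .$$

Adding the site $x$ multiplies $Z$ by $1+y$, where $y=e^{\theta z(x)}/Z\le e^\theta\le3$. In this range $\log(1+y)\ge y/4$. So the expected increase of $\log Z$ is at least $\lambda g/(64n)$.

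Since $Z$ never decreases, in all cases

$$\mathbb E[\log Z_{t+1}-\log Z_t\mid\mathcal F_t]\ge\frac{\lambda}{64n}(g_t-4\ell).$$

Sum this up to the bounded stopping time $T_m$. Using $Z_0=n$ and (7), we get

$$I\le4\ell J+\frac{64}\lambda\Big(\theta m+\log\frac2\theta\Big).\tag{8}$$

**Step 2: the generating function of chain lengths.** Give the sites of layer 0 generation 0, and give each particle the generation of its parent plus one. Let

$$\Psi_t=\sum_{x\in A_t,\ z(x)\ge0}e^{\operatorname{gen}(x)} .$$

Then $\Psi_0=n$. Since generation is at least height, $\Psi_{T_m}\ge e^m$.

Each occupied site becomes the next parent with probability at most $D\max\omega/n$. By Lemma 6 and the inequality $\log(1+y)\le y$,

$$\mathbb E[\log\Psi_{t+1}-\log\Psi_t\mid\mathcal F_t]\le\frac{eD\max\omega}n\le\frac{3D^2}n(4g_t+2r_0).$$

Summing up to $T_m$ gives

$$m-\log n\le12D^2I+6D^2r_0J.\tag{9}$$

**Step 3: comparison.** Insert (8) into (9). By the choice of $\theta$, we have $12D^2\cdot64/\lambda=1/(2\theta)$. Therefore

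$$\frac m2\le\log n+\frac1{2\theta}\log\frac2\theta+66D^2\ell J\le\frac\ell2+66D^2\ell J .$$

If $m\ge2\ell$, this gives $J\ge m/(264D^2\ell)$. If $\log n\le m<2\ell$, Proposition 4 gives $J\ge1/(6eD^2)\ge m/(12eD^2\ell)$. Since $\ell\le C\lambda^{-1}\log n$, Theorem 2 follows. ∎

## 5. Growing arms: proof of Theorem 3

We treat both parts together.

- In case (a), put $N=n$, $\lambda_*=\min(\lambda,1)$ and $K=\lambda_*^{-2}$. Note that $K\le4d^2\lambda^{-2}$.
- In case (b), put $K=\sqrt{s_0}$.

In both cases $K\ge1$, and we must show that $\mathbb ET_m\le CKmn/\log N$.

Let $L=\lfloor\frac12\log N\rfloor$. If $L$ is bounded in terms of $d$, the claim follows from $T_m\le mn$. So assume that $L\ge1$ and

$$D(D+1)L^2e^{-L}\le\tfrac1{16}.\tag{10}$$

### 5.1 The leading layer

For integers $k\ge0$, define the decreasing profile

$$b_k=\exp\big(L-\sqrt{Lk}\big).$$

Thus $b_0=e^L\le n$ and $b_L=1$. Define the *score* of a cluster by

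$$Y=\max\{2j-k:\ j\in\mathbb Z,\ k\ge0,\ a_j\ge b_k\}.$$

The score is an integer, starts at 0, never decreases, and is at most $2M$. So it suffices to show that, from any cluster, the expected time until $Y$ increases is at most $CKn/L$.

Call a pair $(j,k)$ attaining the maximum *leading*. For such a pair $j\ge0$. Also $k\le L$, because $a_j\ge1=b_L$. Maximality gives

$$a_{j'}<b_{k'}\qquad\text{whenever }k'\ge0\text{ and }2j'-k'>2j-k.\tag{11}$$

Put $\alpha=\sqrt{L/\max(k,1)}$, so that $\alpha\ge1$.

**Lemma 8.** *If $(j,k)$ is leading, then*

$$F:=\sum_{z(x)>j}\omega(x)\ \ge\ \frac{cL}{K}\cdot\frac{b_k}{\alpha^4}.$$

We first deduce the theorem from the lemma. For $i\ge1$ we have $\sqrt{k+i}-\sqrt k\ge\sqrt{i/(8\max(k,1))}$. Using $e^{-y}\le24y^{-4}$, we get

$$\sum_{i\ge1}b_{k+i}\le b_k\sum_{i\ge1}e^{-\alpha\sqrt{i/8}}\le Cb_k\alpha^{-4}.$$

Next, $\alpha^4\le16b_k$. Indeed, if $k\ge L/4$, then $\alpha\le2$ and $b_k\ge1$. Otherwise $b_k\ge e^{L/2}\ge L^2/8\ge\alpha^4/8$. Hence

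$$1+\sum_{i\ge1}b_{k+i}\le Cb_k\alpha^{-4}.\tag{12}$$

Fix a leading pair $(j,k)$. It stays leading until $Y$ increases, since $a_j$ cannot decrease. During this period (11) gives $a_{j+i}<b_{k+i}$ for all $i\ge1$. So (12) bounds the number of particles that stick above layer $j$, up to and including the step at which $Y$ increases.

By Lemma 8, each particle in this period sticks above layer $j$ with conditional probability at least $cLb_k/(Kn\alpha^4)$. By optional stopping, the expected length of the period is at most $CKn/L$. After $2m$ increases of $Y$ we have $M\ge m$. This proves Theorem 3, given Lemma 8.

### 5.2 Proof of Lemma 8

If $k=0$, then $\alpha^4=L^2$, and (4) gives $F\ge b_0$, which suffices. So let $k\ge1$, and put $q=\lceil k/2\rceil$. Then

$$L/(2\alpha^2)\le q\le L .$$

**A comparison set.** Define

$$O_0=S=\{v:(v,j)\in A\},\qquad O_i=\{v:(v,j+1-i)\in\bar A\}\quad(1\le i<q).$$

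For $0\le i<q$, (11) shows that every layer at or above $j-i$ has fewer than $b_{k-2i-1}$ occupied sites. Counting these sites and their neighbours gives $|O_i|\le(D+1)b_{k-2i-1}$. Moreover $b_{k-s}\le e^{\alpha s}b_k$ for $0\le s\le k$, and $b_k\le|S|$. Therefore

$$|O_i|\le(D+1)\min\{e^L,\ e^{\alpha(2i+1)}|S|\}.\tag{13}$$

Shift heights so that layer $j+1$ becomes layer 0. Call the sets $O_i\times\{-i\}$ *obstacles*, and call $\{z\le-q\}$ the *floor*. Let $B$ be the union of the obstacles and the floor.

The set $B$ contains $\bar A\cap\{z<0\}$, and $S\times\{0\}\subset\bar A$. So a walk from above that first hits $B$ in $S\times\{0\}$ first hits $\bar A$ at height at least 0. By Lemma 5,

$$F\ge\sum_{v\in S}\omega_B(v,0)\ge\sum_{v\in S}u_B(v,1).$$

Let $\pi(y)$ be the probability that the walk from $y$ reaches the floor before any obstacle. By the definition of $u_B$, we have $u_B(y)\ge q\pi(y)$ whenever $z(y)\ge0$.

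Let $r\ge1$ be an integer. A walk from height 1 reaches height $r$ before height 0 with probability $1/r$. Since $u_B$ is nonnegative and harmonic above layer 0,

$$F\ge\frac{q|S|}r\sum_w\nu(w)\,\pi(w,r).\tag{14}$$

Here $\nu$ is the law of the $G$-coordinate on reaching height $r$, for a walk started uniformly in $S\times\{1\}$ and conditioned to reach height $r$ before height 0. The two coordinates are independent, so $\nu$ is a mixture of the measures $\mathrm{Unif}(S)p_s$. In particular, $\|\nu\|_2\le|S|^{-1/2}$.

**The chance of meeting an obstacle.** Let $Q_s$ be the kernel of the height process killed at $-q$. For $h\ge0$, $0\le i<q$ and $\kappa>0$,

$$\int_0^\infty Q_s(h,-i)\,ds=q-i,\qquad \int_0^\infty e^{-(2\cosh\kappa-2)s}Q_s(h,-i)\,ds\le\frac{e^{-\kappa(h+i)}}{2\sinh\kappa}.\tag{15}$$

The first expression is the Green function of the half-line. The bound in the second is the resolvent of the unkilled walk on $\mathbb Z$.

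A visit to a site lasts time $1/D$ on average. So for any nonnegative measure $\mu$ on $G$,

$$\sum_w\mu(w)\big(1-\pi(w,h)\big)\le D\sum_{i=0}^{q-1}\int_0^\infty Q_s(h,-i)\,\mu p_s(O_i)\,ds.\tag{16}$$

By (10), (13), (15) and $N\ge e^{2L}$, we also have

$$D\sum_{i=0}^{q-1}\int_0^\infty Q_s(h,-i)\,\frac{|O_i|}N\,ds\le D(D+1)q^2\frac{e^L}N\le\frac1{16}.\tag{17}$$

**Case (a).** Put

$$\kappa=\frac{\lambda_*}{4\alpha},\qquad\beta=\frac{2\cosh\kappa-2}{\lambda_*},\qquad r=\lceil6D\kappa^{-2}\rceil .$$

Then $\kappa\le1/4$ and $\beta\le2\kappa^2/\lambda_*=\kappa/(2\alpha)\le1$. Using (2), (13), the bound $\nu p_s(O_i)\le1$, and $\min(1,y)\le y^\beta$, we obtain

$$\nu p_s(O_i)\le\frac{|O_i|}n+\Big(e^{-\lambda_*s}\sqrt{|O_i|/|S|}\Big)^{\beta}\le\frac{|O_i|}n+D\,e^{\kappa(i+1)/2}e^{-\beta\lambda_*s}.$$

Insert this into (16), with $\mu=\nu$ and $h=r$. By (17), the first term contributes at most $1/16$. By (15), the second contributes at most

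$$\frac{D^2}{2\kappa}\sum_{i\ge0}e^{\kappa(i+1)/2-\kappa(r+i)}\le\frac{4D^2}{\kappa^2}e^{-\kappa r}\le\frac{8D^2}{\kappa^4r^2}\le\frac14 .$$

So the sum in (14) is at least $1/2$. Since $r\le CK\alpha^2$, $\,q\ge L/(2\alpha^2)$ and $|S|\ge b_k$, we get $F\ge cLb_k/(K\alpha^4)$.

**Case (b).** Put $r=\lceil2\sqrt{s_0}\,\rceil$. Start the walk at $(w,r)$, and let $\sigma$ be the hitting time of layer 0. By (3), $\mathbb P(\sigma>s_0)\ge1/2$.

Let $\mu_w=\min\{p_{s_0}(w,\cdot),1/N\}$, which has mass at least $1/4$. The hitting distribution of layer 0 dominates the measure

$$\mu=\mathbb E\big[\mathbf 1_{\{\sigma>s_0\}}\,\mu_wp_{\sigma-s_0}\big].$$

This measure has mass at least $1/8$. Since $p_s$ is doubly stochastic, every $\mu p_s$ has atoms at most $1/N$. So (16) and (17), with $h=0$, give

$$\pi(w,r)\ge\sum_v\mu(v)\pi(v,0)\ge\tfrac18-\tfrac1{16}=\tfrac1{16}.$$

By (14), $F\ge cLb_k/(K\alpha^2)\ge cLb_k/(K\alpha^4)$. This completes the proofs of Lemma 8 and Theorem 3. ∎

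## 6. Consequences

**Further counterexamples.** By Theorem 2, the conjecture fails in the limit $m\to\infty$ for every family with $\lambda\ge n^{-o(1)}$. Vertex-transitive graphs satisfy $\lambda\ge c/\operatorname{diam}(G)^2$ [9, Chapter 13]. So the conjecture fails for every vertex-transitive family of diameter $n^{o(1)}$.

For the $k$-dimensional discrete torus, $\lambda$ is of order $n^{-2/k}$. Theorem 2 then gives $\mathbb ET_m\ge c\,m\,n^{1-2/k}/\log n$ for $m\ge\log n$.

**Corollary 9.** *For every $m$,*

$$\mathbb ET_m\le \frac{Cmn\sqrt{\mathfrak m(G)}}{\log n}.$$

*If $d\ge3$ and $G$ has girth $\Gamma$, then also $\mathbb ET_m\le Cmn/\sqrt\Gamma$. Hence $\rho(G)\to0$ whenever $\mathfrak m(G)=o(\log^2n)$, and whenever $d\ge3$ and $\Gamma\to\infty$.*

*Proof.* The kernel $p_s$ is that of the lazy walk run at rate $d+1\ge3$. By time $\mathfrak m$ this walk has made at least $\mathfrak m$ steps with probability at least $1/2$. So $p_{\mathfrak m}\ge1/(4n)$, and $G$ is $(\mathfrak m,n)$-spreading. Theorem 3(b) gives the first bound.

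For the second bound we may assume that $\Gamma$ is large. By time $s_0=\Gamma/(4d)$, the walk on $G$ has made strictly between $\Gamma/8$ and $\Gamma/2$ jumps with probability at least $1/4$. For $k<\Gamma/2$, the $k$-step transition probabilities agree with those of the $d$-regular tree, so they are at most $(2\sqrt{d-1}/d)^k$. Thus $G$ is $(s_0,N)$-spreading with $N=(d/(2\sqrt{d-1}))^{\Gamma/8}$. Apply Theorem 3(b) again. ∎

The proof of Theorem 1 also determines the thickness of the active zone of the cluster. The ratio $I/J$ from Section 4 is the mean depth, below the first empty layer, at which particles stick up to time $T_m$.

**Corollary 10.** *Suppose $\lambda\ge\lambda_0$, $n$ is sufficiently large, and $m\ge2\log n$. Then $c\log n\le I/J\le C\log n$, with constants depending only on $d$ and $\lambda_0$.*

*Proof.* By Theorem 1, $m/J$ is of order $\log n$. The upper bound follows from (8). The lower bound follows from (9), because $m-\log n\ge m/2$ and $r_0=O(\sqrt{\log n})$. ∎
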